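\documentclass[10pt]{amsart}
\usepackage{amssymb}
\title[Dualizing Complexes for Braided Hopf Algebras]
{A Hilbert Basis Theorem and Dualizing Complexes for Braided Hopf Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[equation]{Definition}
\newtheorem{rem}[equation]{Remark}
\newtheorem{exa}[equation]{Example}
\newtheorem{conv}[equation]{Convention}
\numberwithin{equation}{section}

\renewcommand{\k}{\Bbbk}
\newcommand{\La}{\Lambda}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\grade}{\operatorname{grade}}
\newcommand{\GK}{\operatorname{GKdim}}
\newcommand{\C}{\mathrm{C}}
\newcommand{\Nic}{\mathcal{B}}

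\begin{document}

\begin{abstract}
A connected graded braided Hopf algebra $H$ is a noncommutative analogue of an affine space with its addition law. We prove that if $H$ has polynomial growth, and its braided tensor powers are orders in artinian rings (for instance, if they are domains), then $H$ is noetherian. The braiding and the base field are arbitrary. Moreover, the tensor powers all have quasi-Frobenius quotient rings if and only if they are all noetherian, Auslander-Gorenstein and Cohen-Macaulay. In that case they have Auslander rigid dualizing complexes. The proof uses translation along a generic line in place of a PBW basis or an almost commutative filtration.
\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}

Dualizing complexes over noncommutative algebras were introduced by Yekutieli \cite{Ye}, and Van den Bergh \cite{VdB} singled out a canonical one, the rigid dualizing complex. When this complex satisfies the Auslander condition it gives a good dimension theory for modules \cite{YZ1}. In \cite{YZ2} Yekutieli and Zhang extended rigid duality to noncommutative ringed schemes, and raised the issue of how wide a class of spaces such a theory can reach.

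Their existence theorem treats differential algebras. These have a filtration whose graded ring is finite over a finitely generated center. The filtration does two jobs: it shows that the algebra is noetherian, and it imports duality from commutative algebra. Without such a filtration already the first job is a serious problem, and the general existence theorem of \cite{VdB} takes the noetherian property as a hypothesis.

For sufficiently homogeneous algebras one hopes that growth alone will do both jobs. Artin and Schelter \cite{AS} conjectured that their regular algebras, which have polynomial growth by definition, are noetherian. For finitely generated Hopf algebras it has been asked whether finite Gelfand-Kirillov dimension implies the noetherian property \cite{BGi}. The Brown-Goodearl question asks whether the noetherian property in turn implies the Auslander-Gorenstein property; see \cite{BG} and \cite[Question 1.1]{Br}.

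These problems meet in the class of {\em connected graded braided Hopf algebras} (Definition \ref{dfn1}). The main examples are:
\begin{enumerate}
\item Nichols algebras, such as the positive parts of quantized enveloping algebras;
\item symmetric algebras of Hecke symmetries, including those of involutive solutions of the Yang-Baxter equation; and
\item ordinary connected graded Hopf algebras.
\end{enumerate}
Positive answers are known for ordinary Hopf algebras in characteristic $0$ \cite{BGZ}, and for set-theoretic involutive solutions \cite{GV}. For diagonal and triangular braidings one can work with the PBW bases of Kharchenko \cite{Kh} and Ufer \cite{Uf}. A general braiding offers neither a PBW basis nor a commutative degeneration. The recent paper \cite{BH} studies Gorenstein properties of braided Hopf algebras that are assumed to be noetherian.

In this paper we reduce both questions, for every braiding, to a condition at the generic point. A braided Hopf algebra $H$ has braided tensor powers $H^{\otimes N}$, which play the role of the powers $X^N$ of a space $X$. Our first main result is a Hilbert basis theorem.

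\begin{thm} \label{thmA}
Let $H$ be a connected graded braided Hopf algebra of polynomial growth over a field. Suppose that every $H^{\otimes N}$ is an order in an artinian ring. Then $H$, and every $H^{\otimes N}$, is left and right noetherian.
\end{thm}

This is proved as Theorem \ref{thm3}. Finite generation of $H$ is not assumed. The second main result, proved as Theorem \ref{thm5}, concerns duality.

\begin{thm} \label{thmB}
Let $H$ be a connected graded braided Hopf algebra of polynomial growth over a field. The following conditions are equivalent.
\begin{enumerate}
\item[(i)] Every $H^{\otimes N}$ is an order in a quasi-Frobenius ring.
\item[(ii)] Every $H^{\otimes N}$ is noetherian, Auslander-Gorenstein and Cohen-Macaulay.
\end{enumerate}
When they hold, $n := \GK H$ is an integer, $H$ is AS-Gorenstein of dimension $n$, and $H$ has an Auslander rigid dualizing complex $H^{\mu}[n]$ for some automorphism $\mu$.
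\end{thm}

A domain of polynomial growth is an order in a division ring. So we obtain:

\begin{cor} \label{corC}
Let $H$ be a connected graded braided Hopf algebra of polynomial growth whose braided tensor powers are domains. Then $H$ is noetherian, Auslander-Gorenstein and Cohen-Macaulay, and it has an Auslander rigid dualizing complex.
\end{cor}

These results stop short of an unconditional answer. We do not know whether the hypothesis on quotient rings holds for every finitely generated $H$ of polynomial growth, even when $H$ itself is a domain. Without finite generation it cannot be dropped (Example \ref{exa2}).

The method is modeled on two classical arguments, Hilbert's argument with leading coefficients and Noether normalization by a generic change of coordinates. If $a$ is a form of degree $m$ in commuting variables $x$, and $y$ is a second set of variables, then
\[ a(sy + x) = a(y)\, s^m + \cdots + a(x) \]
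has invertible leading coefficient over the field $\k(y)$. Comultiplication gives a meaning to this formula in $H$. It yields an exact functor $\C$, which sweeps a module along a generic line. The functor raises growth by one degree, yet it carries the tail of an ascending chain in a finitely generated module to a chain of the same kind. Polynomial growth then forces every chain to stop. The same functor commutes with duality up to a shift, and this gives the Auslander condition.

The paper is arranged as follows. In Section 1 we construct a tower of algebras from the tensor powers of $H$. Section 2 introduces the functor $\C$ and a division algorithm, and Section 3 contains the proof of Theorem \ref{thmA}. In Section 4 we define codimension and compare it with grade. In Section 5 we compute the growth of modules and prove Theorem \ref{thmB}. Section 6 gives a way of checking the hypothesis for Nichols algebras, and some examples.

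\section{Braided Tensor Powers}

We fix a base field $\k$, and unadorned tensor products are over $\k$. The words ``noetherian'' and ``artinian'' refer to both sides. A ring $B$ is an {\em order} in $D$ if $D$ is the two-sided classical quotient ring of $B$. The Hilbert series of a graded vector space $M$ is $h_M(t)$, and $M_{\leq m} := \bigoplus_{i \leq m} M_i$.

\begin{dfn}[cf.\ \cite{Ta}] \label{dfn1}
A {\em connected graded braided Hopf algebra} is a graded algebra and graded coalgebra $H = \bigoplus_{m \geq 0} H_m$, with $H_0 = \k$, together with a linear bijection $c : H \otimes H \to H \otimes H$, such that:
\begin{enumerate}
\item[(i)] $c$ satisfies the braid equation, and $c(H_i \otimes H_j) = H_j \otimes H_i$.
\item[(ii)] The multiplication, the unit, the comultiplication $\Delta$ and the counit commute with $c$.
\item[(iii)] $\Delta : H \to H \otimes H$ is an algebra homomorphism, where the product of $H \otimes H$ is formed using $c$ in place of the flip.
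\end{enumerate}
It has {\em polynomial growth} if $\dim H_m$ is bounded by a polynomial in $m$.
\end{dfn}

An antipode exists automatically, and we shall not need it. If $H$ is finitely generated then polynomial growth means that $\GK H < \infty$.

The braiding makes $H^{\otimes N}$ into an $\mathbb{N}^N$-graded algebra, the {\em braided tensor power}. For the total grading it is connected, and it has polynomial growth if $H$ does. We use two standard properties.
\begin{enumerate}
\item[(T1)] The maps $H^{\otimes N} \to H^{\otimes (N+1)}$ that insert $1$ in some position, or apply $\Delta$ in some position, are algebra homomorphisms.
\item[(T2)] Split the $N$ positions into two sets $I$ and $J$, and let $H^{\otimes I}$ and $H^{\otimes J}$ be the subalgebras obtained by inserting $1$ in the remaining positions. Then multiplication $H^{\otimes I} \otimes H^{\otimes J} \to H^{\otimes N}$ is bijective.
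\end{enumerate}
Indeed, the maps in (T1) are tensor products of algebra homomorphisms that commute with $c$. The map in (T2) is a composition of copies of $c$, lifting the shuffle of $I$ and $J$.

\begin{lem} \label{lem1}
Let $B$ be an order in an artinian ring $D$. Let $B' = \bigoplus_{m \geq 0} B'_m$ be a graded ring with $B'_0 = B$, such that each $B'_m$ is a finitely generated free $B$-module on both sides. Then the regular elements of $B$ form a two-sided Ore set of regular elements in $B'$. The localization is $D \otimes_B B' = B' \otimes_B D$.
\end{lem}

\begin{proof}
Let $b \in B$ be regular. By freeness it is regular in $B'$. Since $D$ is flat over $B$, right multiplication by $b$ is an injective endomorphism of the left $D$-module $D \otimes_B B'_m$. This module has finite length, so the endomorphism is bijective. Hence for any $x \in B'$ there are $y \in B'$ and a regular $b_1 \in B$ with $1 \otimes x = b_1^{-1} \otimes yb$. As $B'$ is free on the left we get $b_1 x = y b$. This is the left Ore condition, and the right one follows by symmetry.
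\end{proof}

\begin{conv} \label{conv1}
Until the end of Section 5, $H$ is a connected graded braided Hopf algebra of polynomial growth whose braided tensor powers are orders in artinian rings. We fix $r \geq 1$ and let $A := H^{\otimes r}$, with the total grading.
\end{conv}

For $j \geq 0$ put $B^{(j)} := H^{\otimes rj}$. Label its positions by the pairs $(u, v)$, with $1 \leq u \leq r$ and $1 \leq v \leq j$, in lexicographic order. The positions with a given $v$ form the {\em $v$-th layer}, and they span a subalgebra isomorphic to $A$. We identify $B^{(j)}$ with the subalgebra of $B^{(j+1)}$ formed by the first $j$ layers, and we grade $B^{(j+1)}$ by the degree in its last layer. By (T2), a basis of $A_m$ placed in the last layer is both a left and a right basis of $B^{(j+1)}_m$ over $B^{(j)}$.

Let $D^{(j)}$ be the quotient ring of $B^{(j)}$. Lemma \ref{lem1} gives graded rings
\[ \La^{(j)} := D^{(j)} \otimes_{B^{(j)}} B^{(j+1)} . \]
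Thus $D^{(0)} = \k$ and $\La^{(0)} = A$. One should think of $\La^{(j)}$ as $A$ with $j$ generic points adjoined to the scalars. When $j$ is understood we abbreviate
\[ D := D^{(j)}, \quad \La := \La^{(j)}, \quad D' := D^{(j+1)}, \quad \La' := \La^{(j+1)} . \]

\begin{prop} \label{prop1}
\begin{enumerate}
\item $\La_0 = D$, and $\La_m$ is a free $D$-module of rank $\dim A_m$ on each side.
\item $\La$ is a subring of $D'$, and $D'$ is flat over $\La$ on each side. Hence the ungraded homomorphism $\iota : \La \to D' \to \La'$ is flat on each side.
\item Let $s$ be a central variable of degree $1$. There is a graded ring homomorphism $\phi : \La \to \La'[s]$ such that, for $a \in \La_m$, the coefficient of $s^m$ in $\phi(a)$ is $\iota(a)$.
\item Let $\theta : \La \to \La'$ be the reduction of $\phi$ modulo $s$. Then $\theta$ induces bijections $\La \otimes_D D' \to \La'$ and $D' \otimes_D \La \to \La'$.
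\end{enumerate}
\end{prop}

\begin{proof}
Part (1) is clear. The regular elements of $B^{(j)}$ remain regular in $B^{(j+1)}$, so $\La \subset D'$. Because $\La$ is an Ore localization of $B^{(j+1)}$, tensoring a $\La$-module with $D'$ over $\La$ is the same as tensoring it over $B^{(j+1)}$. This proves (2).

Apply $\Delta$ in every position of the last layer of $B^{(j+1)}$. By (T1) this is a homomorphism $\delta : B^{(j+1)} \to B^{(j+2)}$, and it is the identity on $B^{(j)}$. Write $\delta(a) = \sum_i \delta_i(a)$, where $\delta_i(a)$ has degree $i$ in layer $j+1$, and put
\[ \phi(a) := \sum\nolimits_i \delta_i(a) s^i . \]
This is a graded ring homomorphism. It extends to $\La$, since the regular elements of $B^{(j)}$ are invertible in $\La'$. The counit axiom says that $\delta_m(a) = a$ when $a$ has degree $m$, which gives (3). It also says that $\theta = \delta_0$ moves layer $j+1$ identically to layer $j+2$. So $\theta$ takes the two-sided $D$-basis of $\La_m$ described above to the corresponding $D'$-basis of $\La'_m$. This is (4).
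\end{proof}

Proposition \ref{prop1} is left-right symmetric. Whatever we deduce from it for right modules therefore holds for left modules too.

\section{Translation along a Generic Line}

From now on a {\em module} over $\La$ or $\La'$ is a graded right module that vanishes in low degrees, unless we say otherwise. Submodules are graded, and free modules have homogeneous bases.

\begin{dfn}
For a $\La$-module $M$ let
\[ \C M := M \otimes_{\La, \phi} \La'[s] , \]
regarded as a $\La'$-module. We call $M$ {\em torsion} if $M \otimes_{\La} D' = 0$.
\end{dfn}

The functor $\C$ can be iterated: $\C^N$ takes $\La^{(j)}$-modules to $\La^{(j+N)}$-modules. We use the same notation for left modules.

\begin{lem} \label{lem2}
\begin{enumerate}
\item The functor $\C$ is exact.
\item The $D'$-module $(\C M)_m$ has a finite filtration with factors $M_{m-i} \otimes_D D'$, $i \geq 0$.
\item Let $M$ be a locally finite $A$-module. Then $(\C^N M)_m$ is a free $D^{(N)}$-module, and its rank is the coefficient of $t^m$ in $h_M(t) / (1-t)^N$.
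\end{enumerate}
\end{lem}

\begin{proof}
By Proposition \ref{prop1}(1,2) the ring $D'$ is flat over $D$. Hence $\La'[s]/(s) \cong \La \otimes_D D'$ is a flat left $\La$-module, and so is each $\La'[s]/(s^i)$. In a given degree, $\C M$ agrees with $M \otimes_{\La} \La'[s]/(s^i)$ for $i \gg 0$. This proves (1), and the filtration by powers of $s$ proves (2). Part (3) follows from (2) by induction on $N$.
\end{proof}

Next we keep track of leading coefficients in $s$. Write
\[ \bar{M} := M \otimes_{\La, \iota} \La' = (M \otimes_{\La} D') \otimes_{D'} \La' . \]
This is an exact functor of $M$. For a free $\La$-module $F$ let
\[ F^{\sharp} := F \otimes_{\La, \phi} \La'[s, s^{-1}] \supset \C F . \]
Let $F^{\sharp}_{(p)}$ be the $\La'$-submodule generated by all $x \otimes s^q$, where $x \in F$ is homogeneous and $\deg x + q \leq p$. Its elements are said to have {\em order} $\leq p$. This increasing filtration is functorial in $F$.

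Suppose $\{ e_{\alpha} \}$ is a basis of $F$, with $\deg e_{\alpha} = d_{\alpha}$. For $a \in \La_m$ the polynomial $\phi(a)$ is $\iota(a) s^m$ plus lower powers of $s$. Hence the elements $e_{\alpha} s^q$ with $d_{\alpha} + q \leq p$ form a $\La'$-basis of $F^{\sharp}_{(p)}$. For the same reason there is a functorial isomorphism
\begin{equation} \label{eqn1}
\bar{F} \cong F^{\sharp}_{(p)} / F^{\sharp}_{(p-1)}, \qquad x \otimes \lambda \mapsto x \otimes \lambda s^{p - \deg x} ,
\end{equation}
for every $p \in \mathbb{Z}$. It places $F \otimes_{\La} D'$ in degree $p$.

Now assume $F$ is finitely generated and $p \geq d_{\alpha}$ for all $\alpha$. Then
\[ F \langle p \rangle := \C F \cap F^{\sharp}_{(p)} \]
is a finitely generated free $\La'$-module, with basis $\{ e_{\alpha} s^q \mid 0 \leq q \leq p - d_{\alpha} \}$. There is a functorial exact sequence
\begin{equation} \label{eqn2}
0 \to F \langle p \rangle \to \C F \to F^{\sharp} / F^{\sharp}_{(p)} \to 0 .
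\end{equation}

\begin{prop}[Division with remainder] \label{prop2}
Let $F$ be a finitely generated free $\La$-module, and let $U_0 \subset U \subset F$ be submodules such that $U / U_0$ is torsion. Suppose $F$ and $U_0$ are generated in degrees $\leq p$. Then
\[ \C U = \C U_0 + (\C U \cap F \langle p \rangle) \]
inside $\C F$.
\end{prop}

\begin{proof}
Choose an exact sequence $F_2 \xrightarrow{g} F_1 \xrightarrow{f} F$ of free modules with $f(F_1) = U$. The modules $F_1$ and $F_2$ may have infinite rank. The sequence $\bar{F}_2 \to \bar{F}_1 \to \bar{F}$ is exact as well.

Let $x \in \C U$ have order $\leq q$, where $q > p$. Write $x = f(v)$, with $v \in F_1^{\sharp}$ of order $\leq q'$ for some $q' \geq q$. If $q' > q$, then the class of $v$ in $\bar{F}_1$ given by (\ref{eqn1}) is killed by $f$, so it comes from $\bar{F}_2$. Subtracting an element of $g(F_2^{\sharp})$ from $v$ lowers $q'$ and does not change $x$. After finitely many steps $q' = q$.

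It follows that the class of $x$ in $F^{\sharp}_{(q)} / F^{\sharp}_{(q-1)} \cong \bar{F}$ lies in $\bar{U}$. But $\bar{U} = \bar{U}_0$, because $U / U_0$ is torsion. So this class equals $\sum u_i \otimes \lambda_i$, with $u_i \in U_0$ homogeneous of degree $\leq p$. The element
\[ \sum\nolimits_i u_i \otimes \lambda_i s^{q - \deg u_i} \]
belongs to $\C U_0$, and subtracting it from $x$ leaves an element of order $\leq q - 1$. Repeat until the order is $\leq p$.
\end{proof}

\section{The Hilbert Basis Theorem}

The bound $p$ in Proposition \ref{prop2} does not depend on $U$. This lets us apply $\C$ to a whole chain at once.

\begin{lem} \label{lem3}
Let $U_1 \subset U_2 \subset \cdots$ be submodules of a finitely generated free $\La$-module $F$. Then there is an index $i_0$, and an ascending chain $\{ U'_i \}_{i \geq i_0}$ of submodules of a finitely generated free $\La'$-module, such that
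\[ U'_{i+1} / U'_i \cong \C (U_{i+1} / U_i) \]
for all $i \geq i_0$.
\end{lem}

\begin{proof}
The $D'$-module $F \otimes_{\La} D'$ has finite length. So the chain $U_i \otimes_{\La} D'$ is constant from some index $i_0$ on, and its limit is spanned by a finitely generated submodule $U_0 \subset U_{i_0}$. Thus $U_i / U_0$ is torsion for $i \geq i_0$. Choose $p$ such that $F$ and $U_0$ are generated in degrees $\leq p$, and let $U'_i := \C U_i \cap F \langle p \rangle$. The homomorphism
\[ U'_{i+1} / U'_i \to \C U_{i+1} / \C U_i = \C (U_{i+1} / U_i) \]
is injective by construction, and surjective by Proposition \ref{prop2}.
\end{proof}

\begin{thm} \label{thm3}
Let $H$ be a connected graded braided Hopf algebra of polynomial growth, whose braided tensor powers are orders in artinian rings. Then $A = H^{\otimes r}$ is noetherian for every $r \geq 1$.
\end{thm}

\begin{proof}
An $\mathbb{N}$-graded ring is right noetherian as soon as its graded right ideals satisfy the ascending chain condition. Let $U_1 \subset U_2 \subset \cdots$ be graded right ideals of $A$. Choose an integer $e \geq 0$ with $\dim A_m = O(m^e)$, and let $N := e + 2$.

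Apply Lemma \ref{lem3} $N$ times. It shows that for all large $i$ the module $\C^N(U_{i+1} / U_i)$ is a subquotient of a finitely generated free $\La^{(N)}$-module. By Proposition \ref{prop1}(1), its component of degree $m$ has length $O(m^e)$ over the artinian ring $D^{(N)}$.

Suppose that for such an $i$ the module $U_{i+1} / U_i$ is nonzero in some degree $m_0$. By Lemma \ref{lem2}(3) the same component has length at least $\binom{m - m_0 + N - 1}{N - 1}$ for $m \geq m_0$. This grows like $m^{e+1}$, a contradiction. Hence $U_{i+1} = U_i$ for all large $i$. The left noetherian property follows by symmetry.
\end{proof}

Since $r$ is arbitrary, all the algebras $B^{(j)}$ are noetherian. So are their localizations $\La^{(j)}$.

\section{Codimension and the Auslander Condition}

In this section and the next we add to Convention \ref{conv1} the assumption that the quotient rings of all the $H^{\otimes N}$ are {\em quasi-Frobenius}, i.e.\ artinian and self-injective. The inclusion $D \to D'$ then splits on each side. By Lemma \ref{lem2}(2) we see that $\C M = 0$ only if $M = 0$.

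\begin{dfn}
The {\em codimension} of a $\La$-module $M$ is
\[ \codim M := \inf \{ c \geq 0 \mid \C^c M \text{ is not torsion} \} \in \mathbb{N} \cup \{ \infty \} . \]
Its {\em grade} is $\grade M := \inf \{ i \mid \Ext^i_{\La}(M, \La) \neq 0 \}$.
\end{dfn}

Because $\C$ and $- \otimes_{\La} D'$ are exact, for a submodule $L \subset M$ we have
\begin{equation} \label{eqn3}
\codim M = \min \{ \codim L, \, \codim M/L \} .
\end{equation}
If $M$ is finitely generated then
\begin{equation} \label{eqn4}
D' \otimes_{\La} \Ext^i_{\La}(M, \La) \cong \Ext^i_{D'}(M \otimes_{\La} D', D') .
\end{equation}
The right side vanishes for $i > 0$. For $i = 0$ it vanishes exactly when $M$ is torsion, since a quasi-Frobenius ring is a cogenerator.

\begin{lem} \label{lem4}
Let $M$ be a finitely generated $\La$-module.
\begin{enumerate}
\item For each $i \geq 1$ there is a finitely generated $\La'$-module $M'$ such that
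\[ \C \Ext^{i+1}_{\La}(M, \La) \cong \Ext^i_{\La'}(M', \La') , \]
up to a shift in degree.
\item If $M$ is torsion then $\C M$ is finitely generated, and the isomorphism holds with $M' = \C M$ for all $i \geq 0$.
\end{enumerate}
\end{lem}

\begin{proof}
We treat both cases together, so $i \geq 1$, or else $i = 0$ and $M$ is torsion. Let
\[ F = (F_{i+2} \to \cdots \to F_0) \]
be the beginning of a resolution of $M$ by finitely generated free modules. Choose $p$ at least as large as the degrees of all their basis elements. Put $G := F \langle p \rangle$, a complex of finitely generated free $\La'$-modules, and $M' := \mathrm{H}_0(G)$.

By (\ref{eqn1}) the complex $F^{\sharp} / F^{\sharp}_{(p)}$ is an ascending union of finite extensions of copies of $\bar{F}$. So it is exact in homological degrees $1, \ldots, i+1$, and also in degree $0$ when $M$ is torsion. The long exact sequence of (\ref{eqn2}) shows that $G$ is exact in degrees $1, \ldots, i$, and that $M' = \C M$ when $M$ is torsion. Hence
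\[ \Ext^i_{\La'}(M', \La') = \mathrm{H}^i(G^*), \quad \text{where } G^* := \Hom_{\La'}(G, \La') . \]

Let $E := \Hom_{\La}(F, \La)$, a complex of free left modules. Evaluation gives a pairing $E^{\sharp} \times F^{\sharp} \to \La'[s, s^{-1}]$. Taking the coefficient of $s^{-1}$ we get a homomorphism of complexes of left $\La'$-modules $E^{\sharp} \to G^*$.

To find its kernel, let $e_{\alpha}^*$ be the dual basis, so $s^q e_{\alpha}^*$ has order $q - d_{\alpha}$. The elements $s^q e_{\alpha}^*$ with $d_{\alpha} - p - 1 \leq q \leq -1$ map to a basis of $G^*$, and all the others map to zero. Those with $q \geq 0$ span $\C E$. Those with $q \leq d_{\alpha} - p - 2$ span $E^{\sharp}_{(-p-2)}$. The two ranges are disjoint, so there is an exact sequence of complexes
\[ 0 \to \C E \to E^{\sharp} / E^{\sharp}_{(-p-2)} \to G^* \to 0 . \]
The middle complex is an ascending union of finite extensions of copies of $\bar{E} = \La' \otimes_{\iota, \La} E$. By (\ref{eqn4}) its cohomology vanishes in degrees $i$ and $i+1$. Therefore
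\[ \mathrm{H}^i(G^*) \cong \mathrm{H}^{i+1}(\C E) = \C \Ext^{i+1}_{\La}(M, \La) . \qedhere \]
\end{proof}

\begin{prop} \label{prop4}
Let $M$ be a finitely generated $\La$-module. Then:
\begin{enumerate}
\item $\codim \Ext^i_{\La}(M, \La) \geq i$ for all $i$.
\item $\grade M = \codim M$.
\end{enumerate}
\end{prop}

\begin{proof}
Both parts are proved by induction, for all the rings $\La^{(j)}$ at once.

\medskip \noindent
(1) The case $i = 0$ is trivial. For $i \geq 1$ the module $\Ext^i_{\La}(M, \La)$ is torsion by (\ref{eqn4}), which settles $i = 1$. For $i \geq 2$, Lemma \ref{lem4}(1) and induction give $\codim \C \Ext^i_{\La}(M, \La) \geq i - 1$.

\medskip \noindent
(2) We show that $\grade M \geq c$ if and only if $\codim M \geq c$. The module $\Hom_{\La}(M, \La)$ embeds in a free module. So by (\ref{eqn4}) it is zero exactly when $M$ is torsion, and this is the case $c = 1$. If $M$ is torsion then $\codim M = 1 + \codim \C M$ by definition. Also $\grade M = 1 + \grade \C M$, by Lemma \ref{lem4}(2) and the faithfulness of $\C$. This is the inductive step.
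\end{proof}

Recall that a noetherian ring is {\em Auslander-Gorenstein} if it has finite injective dimension on both sides, and for every finitely generated left or right module $M$, all submodules of the $i$-th Ext of $M$ into the ring have grade $\geq i$. A connected graded algebra $A$ of injective dimension $n$ is {\em AS-Gorenstein} if, on both sides, $\Ext^i_A(\k, A)$ is zero for $i \neq n$ and one-dimensional for $i = n$.

\begin{cor} \label{cor4}
The number $n := \codim \k_A$ is finite, and every nonzero finitely generated $A$-module has codimension $\leq n$. The algebra $A$ is Auslander-Gorenstein and AS-Gorenstein of dimension $n$.
\end{cor}

\begin{proof}
If $\codim \k \geq c$ then $\C^c \k$ is finitely generated, by Lemma \ref{lem4}(2). By Lemma \ref{lem2}(3) the ranks of its components are the coefficients of $(1-t)^{-c}$. So polynomial growth bounds $c$. A nonzero finitely generated $A$-module has a shift of $\k$ as a quotient, and hence has codimension $\leq n$ by (\ref{eqn3}). The same holds on the left, with $n' := \codim {}_A \k$.

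By Proposition \ref{prop4}(1) we get $\Ext^i_A(M, A) = 0$ for $i > n'$ and all finitely generated graded right modules $M$. Since $\grade \k_A = n$, it follows that $n \leq n'$, and by symmetry $n = n'$. So $A$ has graded injective dimension $n$ on both sides. If $L \subset \Ext^i_A(M, A)$ is a graded submodule, then $\grade L = \codim L \geq i$ by Proposition \ref{prop4} and (\ref{eqn3}).

We have verified the Auslander-Gorenstein conditions for graded modules. For a noetherian connected graded algebra these imply the ungraded conditions, with the same injective dimension \cite[Section 3]{Le}. They also imply the AS-Gorenstein property \cite[Theorem 6.3]{Le}.
\end{proof}

\section{Growth and Rigid Dualizing Complexes}

It remains to compare codimension with growth. The first lemma says that a nonzero right ideal has positive density. It is a braided graded analogue of an estimate of Zhao and Zhou \cite{ZZ} for noetherian Hopf algebras.

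\begin{lem} \label{lem5}
Let $0 \neq b \in A_e$. Then for all $m$,
\[ \dim A_{\leq m} \leq \dim A_{\leq e} \cdot \dim (bA)_{\leq m+e} . \]
\end{lem}

\begin{proof}
Consider the homomorphisms $\delta, \theta : A \to B^{(2)}$ from the proof of Proposition \ref{prop1}. Let $W$ be the quotient of $B^{(2)}$ by the ideal spanned by the elements of degree $> e$ in the first layer. Give $W$ the total grading, and make it a left $A$-module through $\delta$.

Filter $W$ by the degree in the first layer. On the factors $A$ acts through $\theta$, so by (T2) the $i$-th factor is the free module $A \otimes A_i$. Thus $W \cong A \otimes A_{\leq e}$ as graded left modules, and $bW \cong bA \otimes A_{\leq e}$.

For $0 \neq x \in A$, the component of $\delta(b) \theta(x)$ of degree $e$ in the first layer is $b\, \theta(x)$. It is nonzero by (T2). So $x \mapsto \delta(b) \theta(x)$ embeds $A_{\leq m}$ in $(bW)_{\leq m+e}$.
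\end{proof}

We write $\ell$ for the length of a right module over an artinian ring. The next lemma is trivial when $D$ is a division ring.

\begin{lem} \label{lem6}
For each $j$ there is $\epsilon > 0$ such that $\ell(S \otimes_D \La_m) \geq \epsilon \dim A_m$, for all $m$ and all simple right $D$-modules $S$.
\end{lem}

\begin{proof}
We may assume $j \geq 1$. Give $B := B^{(j)}$ the total grading. All that we have proved for $A$ applies to $B$, upon replacing $r$ by $rj$. Fix an ultrafilter on the interval $(0,1)$ converging to $1$. For a finitely generated graded $B$-module $L$, let $\rho(L)$ be the limit of $h_L(t) / h_B(t)$ along it. The function $\rho$ is additive on exact sequences, and is at most $1$ on cyclic modules.

If $L \otimes_B D = 0$ then $\C L$ is finitely generated, by Lemma \ref{lem4}(2). By Lemma \ref{lem2}(3) the series $h_L(t)/(1-t)$ is then bounded by a Laurent polynomial times $h_B(t)$, so $\rho(L) = 0$. Filtering an arbitrary $L$ by cyclic modules, we deduce that
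\[ \rho(L) \leq \ell(L \otimes_B D) . \]

Let $\mathfrak{n} \subset D$ be the annihilator of $S$. Then $P := \mathfrak{n} \cap B$ is a minimal prime of $B$, hence a graded ideal, and $PD = \mathfrak{n}$. Consider the graded ideal $I := \{ b \in B \mid bP = 0 \}$. It is nonzero, because $S$ embeds in the quasi-Frobenius ring $D$ and we can clear denominators on the left. So $\rho(I) > 0$ by Lemma \ref{lem5}. Also $I \otimes_B D = ID$ is killed by $\mathfrak{n}$, so it is isomorphic to $S^q$ for some $q \geq 1$.

Take $L := I \otimes_B B^{(j+1)}_m$, graded by the degree in the first $j$ layers. Then $h_L = (\dim A_m)\, h_I$ and $L \otimes_B D \cong S^q \otimes_D \La_m$. Hence
\[ \rho(I) \dim A_m \leq q\, \ell(S \otimes_D \La_m) . \]
There are only finitely many $S$, so the lemma follows.
\end{proof}

For functions of $m$ we write $f \asymp g$ if $f/g$ lies between two positive constants for $m \gg 0$.

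\begin{prop} \label{prop5}
Let $M$ be a nonzero finitely generated $A$-module of codimension $c$, and let $n$ be as in Corollary \ref{cor4}. Then $\dim M_{\leq m} \asymp m^{n-c}$.
\end{prop}

\begin{proof}
We may assume $M$ lives in degrees $\geq 0$. Let $f(m) := \dim M_{\leq m}$, and let $g(m)$ be the coefficient of $t^m$ in $h_M(t)/(1-t)^{c+1}$. The module $L := \C^c M$ over $\La := \La^{(c)}$ is finitely generated and is not torsion. By Lemma \ref{lem2}(3), $g(m)$ is the rank of $L_{\leq m}$ over $D$, and also the rank of $(\C L)_m$ over $D'$.

The first description gives $g(m) \leq \kappa \dim A_{\leq m}$ for a constant $\kappa$. For a lower bound let $F = (F_2 \to F_1 \to F_0)$ be the beginning of a resolution of $L$ by finitely generated free modules, and take $p$ large. By (\ref{eqn2}), $\C L$ maps onto $\mathrm{H}_0(F^{\sharp} / F^{\sharp}_{(p)})$. Since $\mathrm{H}_1(\bar{F}) = 0$, the latter module has a filtration with one factor $(L \otimes_{\La} D') \otimes_{D'} \La'$ for each $q > p$. By (\ref{eqn1}) this factor is generated in degree $q$. As $L \otimes_{\La} D' \neq 0$, Lemma \ref{lem6} yields $\epsilon > 0$ such that
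\[ \epsilon \dim A_{\leq m-p-1} \leq g(m) \leq \kappa \dim A_{\leq m} . \]

For $M = \k$ we have $g(m) = \binom{m+n}{n}$, and so $\dim A_{\leq m} \asymp m^n$. Hence $g(m) \asymp m^n$ for every $M$. Finally, $g$ is the $c$-fold partial sum of the nondecreasing function $f$. Therefore
\[ g(m) \leq (m+1)^c f(m) \quad \text{and} \quad g(2m) \geq \tbinom{m+c}{c} f(m) , \]
and these give $f(m) \asymp m^{n-c}$.
\end{proof}

A noetherian algebra $A$ is {\em Cohen-Macaulay} if $\grade M + \GK M = \GK A < \infty$ for all nonzero finitely generated left and right modules $M$. A dualizing complex $R$ is {\em rigid} if $R \cong \operatorname{RHom}_{A^{\mathrm{e}}}(A, R \otimes R)$ in the derived category of bimodules \cite{VdB}. For Auslander dualizing complexes see \cite{YZ1}.

\begin{thm} \label{thm5}
Let $H$ be a connected graded braided Hopf algebra of polynomial growth. Then all the algebras $H^{\otimes N}$ are orders in quasi-Frobenius rings if and only if they are all noetherian, Auslander-Gorenstein and Cohen-Macaulay.

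In that case each $A = H^{\otimes r}$ is AS-Gorenstein of dimension $n = \GK A$, and it has an Auslander rigid dualizing complex $A^{\mu}[n]$, where $\mu$ is a graded automorphism.
\end{thm}

\begin{proof}
Assume the quotient rings are quasi-Frobenius. By Theorem \ref{thm3} and Corollary \ref{cor4}, $A$ is noetherian, Auslander-Gorenstein and AS-Gorenstein of dimension $n$. Propositions \ref{prop4}(2) and \ref{prop5} give
\[ \grade M + \GK M = n \]
for nonzero finitely generated graded modules. In particular $\GK A = n$. For a noetherian Auslander-Gorenstein connected graded algebra this equality passes from graded to ungraded modules \cite[Lemma 4.4]{SZ}. So $A$ is Cohen-Macaulay.

A noetherian AS-Gorenstein algebra of dimension $n$ has a balanced dualizing complex, equal to $A^{\mu}[n]$ up to a shift in degree (see \cite{Ye} and \cite[Theorem 1.2]{Jo}). A balanced dualizing complex is rigid \cite[Proposition 8.2]{VdB}. The Auslander condition for $A^{\mu}[n]$ is the same as that for $A$.

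Conversely, a noetherian Auslander-Gorenstein Cohen-Macaulay algebra has a quasi-Frobenius classical quotient ring \cite[Corollary 6.2]{ASZ}.
\end{proof}

\section{Examples and Complements}

\begin{proof}[Proof of Corollary \ref{corC}]
Let $B := H^{\otimes N}$, and take nonzero $a, b \in B_{\leq e}$. If $aB \cap bB = 0$ then $\dim B_{\leq m+e} \geq 2 \dim B_{\leq m}$ for all $m$, which contradicts polynomial growth. The same holds on the left. So $B$ is an order in a division ring, and Theorem \ref{thm5} applies.
\end{proof}

By Goldie's theorem, the conclusion of Corollary \ref{corC} also holds when the tensor powers are semiprime Goldie rings.

For a Nichols algebra the hypothesis can be checked on the summands of its generating space. Let $\Nic(V)$ denote the Nichols algebra of a finite dimensional Yetter-Drinfeld module $V$ over a Hopf algebra with bijective antipode; see \cite{HS}. The proof below uses the braided form of Feigin's homomorphisms (cf.\ \cite{Be}).

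\begin{prop} \label{prop6}
Let $V = V_1 \oplus \cdots \oplus V_d$ be a direct sum of Yetter-Drinfeld modules. Assume that all braided tensor products $\Nic(V_{i_1}) \otimes \cdots \otimes \Nic(V_{i_l})$, with repetitions allowed, are domains. If $\GK \Nic(V) < \infty$, then $\Nic(V)$ is a noetherian Auslander-Gorenstein Cohen-Macaulay domain, and it has an Auslander rigid dualizing complex.
\end{prop}

\begin{proof}
Put $H := \Nic(V)$. The projections $V \to V_i$ induce homomorphisms $\pi_i : H \to \Nic(V_i)$. For a word $w = (i_1, \ldots, i_l)$, iterated comultiplication followed by $\pi_{i_1} \otimes \cdots \otimes \pi_{i_l}$ is a graded algebra homomorphism
\[ \psi_w : H \to \Nic(V_{i_1}) \otimes \cdots \otimes \Nic(V_{i_l}) \]
in the Yetter-Drinfeld category.

Let $w$ be the word $(1, \ldots, d)$ repeated $m$ times. We claim that $\psi_w$ is injective on $H_{\leq m}$. Take $0 \neq x \in H_q$ with $q \leq m$. By the definition of a Nichols algebra, the iterated coproduct of $x$ has a nonzero component in some $V_{j_1} \otimes \cdots \otimes V_{j_q}$. Now $(j_1, \ldots, j_q)$ is a subword of $w$, and applying the counit in the other positions shows that $\psi_w(x) \neq 0$.

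Hence $\psi_w^{\otimes N}$ is an algebra homomorphism from $H^{\otimes N}$ to a domain, injective in degrees $\leq m$. As $m$ is arbitrary, $H^{\otimes N}$ is a domain. Now use Corollary \ref{corC}.
\end{proof}

\begin{exa}
Suppose each $V_i$ is one-dimensional, and its self-braiding is a scalar that is not a root of unity. Then $\Nic(V_i)$ is a polynomial ring in one variable, and the tensor products in Proposition \ref{prop6} are quantum affine spaces. For these diagonal braidings the conclusion can also be obtained from PBW bases. The argument here uses no information about roots or defining relations.
\end{exa}

\begin{exa} \label{exa2}
None of the three hypotheses of Theorem \ref{thmA} can simply be omitted.
\begin{enumerate}
\item {\em Quotient rings.} Let $H$ be the exterior algebra on primitive generators $x_0, x_1, \ldots$, with $\deg x_i = 2^i$ and $c(x_i \otimes x_j) = -x_j \otimes x_i$. Then $\dim H_m = 1$ for all $m \geq 0$, but $H$ is not noetherian.
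\item {\em Polynomial growth.} Let $H$ be the enveloping algebra of the positive Witt algebra in characteristic $0$. Its tensor powers are domains of subexponential growth, hence orders in division rings. Sierra and Walton \cite{SW} proved that $H$ is not noetherian.
\item {\em Comultiplication.} The algebra $\k + x\, \k[x, y]$ has polynomial growth, and its tensor powers are commutative domains. It is not noetherian.
\end{enumerate}
\end{exa}

\begin{rem}
By Theorem \ref{thmB}, the noetherian and duality questions for all Nichols algebras of finite Gelfand-Kirillov dimension on a finite dimensional space would be settled by one statement: their braided tensor powers have quasi-Frobenius quotient rings. Likewise, for an Artin-Schelter regular algebra that carries a graded braided Hopf structure, the conjectured noetherian property follows once its braided tensor powers are known to be domains. We leave both statements about tensor powers open.
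\end{rem}

\end{document}
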